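\documentclass[a4paper]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\newtheorem{Pro}{Proposition}[section]
\newtheorem{Thm}[Pro]{Theorem}
\newtheorem{Lem}[Pro]{Lemma}

\begin{document}

\title{Threshold crossings and regular orbits\\ of the negative circuit of two genes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
We give a short, self-contained proof of the theorems of Coutinho, Fernandez, Lima and Meyroneinc on the regular orbits of the discrete time negative circuit of two genes. These theorems state that each such orbit exists in a rectangle of thresholds, and that the rectangles form a Devil's staircase when the mean time spent in one of the four atoms varies.

\noindent
The proof rests on two facts. An orbit only needs to be tested at the four threshold crossings of each winding, and at these crossings the coordinates are affine functions of a single number. We also obtain an explicit bound, independent of all continuous parameters, on the families which cannot be continued indefinitely, and we correct one end point in the original range of degradation rates.

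\bigskip
\section{Introduction}
Negative feedback is a basic source of oscillations in gene expression. In piecewise affine differential equations, such oscillations are usually studied by following a trajectory from one threshold crossing to the next \cite{FG06,GP78}. A discrete time model, in which the time step accounts for interaction delays, was introduced by Coutinho, Fernandez, Lima and Meyroneinc \cite{CFLM}. Its dynamical complexity was investigated in \cite{LU06}.

\noindent
For a single self-inhibiting gene, this model is a contracting rotation. The Devil's staircase described by the rotation number of such maps goes back to work on neuron models \cite{H82,NS72}, and explicit series for it can be found in \cite{C99,LN18,LN21}. The main result of \cite{CFLM} is that a similar structure is present in the negative circuit of two genes. It is stated there in a simple case and in a general case (Theorems 4.1 and 4.3).\footnote{All references to statements of \cite{CFLM} follow the arXiv version.}
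\bigskip

The only proof we know of is the original one (section 6.2 of \cite{CFLM}). It writes the coordinates of an orbit as functions of the phase of a rotation. These functions are discontinuous and not monotone. Their extrema on four arcs are located by splitting them into increasing and decreasing parts and by estimating their increments. Six differences between extrema are then computed and reduced to five conditions on the parameters, from which the behaviour of the rectangles is deduced.

\noindent
Here the coordinates are regarded as functions of time. Each of them rises once and falls once per winding, so it is clear without any estimate that only the threshold crossings matter. Moreover, all the values at the crossings of the $k$th winding are decreasing affine functions of the same number $u_k$. The only extremal problem left is to find $\sup u_k$ and $\inf u_k$, and it is solved by rounding all the exponents of a series down, or all of them up.

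\noindent
From \cite{CFLM} we keep the principle of computing an orbit from its code and then testing it against the thresholds. The series $U$ below is their function $\psi$, sums like $u_k$ appear in their calculations, and the rectangles obtained are of course theirs. Lemma \ref{RANGE} is standard in the study of contracting rotations (compare section 2 of \cite{LN21}). No result from these papers is used without proof.
\bigskip

Section \ref{MODEL} contains the definitions. The two theorems are stated in part A (section \ref{RESULTS}) and proved in part B (sections \ref{ADMIS} and \ref{FAMIL}). Some comments are collected in section \ref{CONCL}.

\section{The model}\label{MODEL}
Let $a\in(0,1)$ be the degradation rate and let $T_1,T_2\in(0,1)$ be the thresholds. The negative 2-circuit is the system
\begin{equation}
x_1^{t+1}=ax_1^t+(1-a)\theta_2^t,\qquad x_2^{t+1}=ax_2^t+(1-a)\theta_1^t,
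\label{DYN}
\end{equation}
where the symbol $\theta_1^t\theta_2^t$ is the label of the {\bf atom} containing $x^t=(x_1^t,x_2^t)$:
\[
\begin{array}{llcll}
10:&x_1>T_1,\ x_2\geq T_2,&\quad&00:&x_1\leq T_1,\ x_2>T_2,\\
01:&x_1<T_1,\ x_2\leq T_2,&&11:&x_1\geq T_1,\ x_2<T_2.
\end{array}
\]
This is the convention on the discontinuity lines under which the theorems are proved in \cite{CFLM}. The Heaviside convention, also used in that paper, is covered in section \ref{HEAVI}.

\noindent
An {\bf orbit} is a bounded sequence $\{x^t\}_{t\in\Z}$ of points of the atoms which satisfies (\ref{DYN}). Its {\bf code} is its sequence of symbols. A {\bf ghost orbit} is a sequence which is not an orbit, but becomes one when part of a discontinuity line is transferred to an adjacent atom.
\bigskip

Let $\ell,m,n\geq 1$ be integers (the $n_A,n_B,n_C$ of \cite{CFLM}), let $\rho\geq 1$ be real, and put
\[
N=\ell+m+n,\qquad L=N+\rho .
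\]
Label the arcs $[0,\ell)$, $[\ell,\ell+m)$, $[\ell+m,N)$, $[N,L)$ of the circle $\R/L\Z$ by 10, 00, 01, 11 respectively. The {\bf $(\ell,m,n,\rho)$-regular orbit}, if it exists, is the orbit whose symbol at time $t$ is the label of $t+\beta L$. After rescaling, this is the coding of the rotation by $1/L$ of the unit circle with initial phase $\beta$. The phase $\beta\in\R$ is arbitrary and fixed; in \cite{CFLM} it is 0.

\noindent
The $k$th {\bf winding} ($k\in\Z$) starts at time
\[
t_k=\lceil (k-\beta)L\rceil,\quad\text{at the point}\quad e_k=t_k-(k-\beta)L\in[0,1)
\]
of the circle. Since the first three arcs have integer end points, the code from time $t_k$ to time $t_{k+1}-1$ reads
\[
(10)^\ell\ (00)^m\ (01)^n\ (11)^{r_k},\qquad r_k=t_{k+1}-t_k-N\in\{\lfloor\rho\rfloor,\lceil\rho\rceil\}.
\]
The mean of the $r_k$ is $\rho$, and the code is periodic when $\rho$ is rational.

\vskip 1truecm

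\centerline{\sc \large Part A. Results}

\section{Families of regular orbits}\label{RESULTS}
Let $a_c\approx 0.544$ be the real root of $a+a^2+a^3=1$. For two intervals, $I<J$ means that every point of $I$ is smaller than every point of $J$.

\begin{Thm} {\bf (Simple case)}
Let $\ell=m=1$, $n\geq 1$, $a\in(0,a_c]$ and $\rho_0=1$. For every $\rho\geq\rho_0$, the thresholds $(T_1,T_2)$ for which the $(\ell,m,n,\rho)$-regular orbit exists form a non-empty rectangle $I_1(\rho)\times I_2(\rho)$. For $\rho,\rho'\in[\rho_0,\infty)$ the following holds.
\begin{itemize}
\item[(i)] The end points of $I_1(\rho)$ and $I_2(\rho)$ increase strictly with $\rho$, and those of $I_2(\rho)$ tend to $1$ as $\rho\to\infty$. The interval $I_2(\rho)$ is a single point iff $\rho$ is irrational.
\item[(ii)] Given $\rho$, the interval $I_1(\rho')$ meets $I_1(\rho)$ for all $\rho'$ close enough to $\rho$.
\item[(iii)] If $\rho<\rho'$ then $I_2(\rho)<I_2(\rho')$. The union of the $I_2(\rho)$ is an interval from which a countable nowhere dense set has been removed. Each removed value $T_2$ is an end point of some $I_2(\rho)$ with $\rho$ rational, and for $T_1\in I_1(\rho)$ the corresponding code is that of a periodic ghost orbit.
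\end{itemize}
\label{SIMPLE}
\end{Thm}
Thus $T_2$ determines $\rho$ within the family. The resulting function is non-decreasing and has a plateau at every rational value of $\rho$.

\begin{Thm} {\bf (General case)}
Let $\ell,n\geq 1$ and $f(a)=a^\ell+a^n-a^{\ell+n+1}$.
\begin{itemize}
\item[1)] Let $m\geq 2$. If the $(\ell,m,n,\rho)$-regular orbit exists for some $(a,T_1,T_2)$, then $\rho<(\ell+m)(m+n)$. Hence $\rho$ can be arbitrarily large only if $m=1$.
\item[2)] Let $m=1$. The rates such that $a<f(a)\leq 1$ form a non-empty interval $(\underline{a},\overline{a}]$. Here $\overline{a}$ is the only root of $f(a)=1$ in $(0,1)$. The number $\underline{a}$ is $0$ if $\ell=1$ or $n=1$, and is the only root of $f(a)=a$ in $(0,1)$ otherwise. For each $a\in(\underline{a},\overline{a}]$ there is $\rho_0\geq 1$ for which all the conclusions of Theorem \ref{SIMPLE} hold.
\item[3)] Let $m=1$. If $a\leq\underline{a}$, the orbit exists for no $\rho$ and no thresholds. If $a>\overline{a}$, it exists for no thresholds once $\rho$ is large.
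\end{itemize}
\label{GENERAL}
\end{Thm}
The numbers $\underline{a}$ and $\overline{a}$ are those of \cite{CFLM}, where the range is given as the closed interval $[\underline{a},\overline{a}]$. Item 3) shows that the left end point has to be removed and that the range in item 2) is exact.\footnote{When $\underline{a}=0$, this end point is the boolean case $a=0$, in which no orbit spends two consecutive steps in the same atom.} For instance, when $\ell=n=2$ one finds $\underline{a}=a_c$, and there is no $(2,1,2,\rho)$-regular orbit at this rate.

\vskip 1truecm

\centerline{\sc \large Part B. Mathematical analysis}

\section{Analysis of a regular code}\label{ADMIS}
In this section $\ell,m,n,\rho$ and $a$ are arbitrary. We use the positive numbers
\[
b=a^{-\ell-m}-1,\qquad c=a^{-N}-a^{-\ell},\qquad u_k=\sum_{j\geq 1}a^{t_k-t_{k-j}} .
\]

\subsection{The four crossings}
\begin{Lem}
The $(\ell,m,n,\rho)$-regular orbit exists iff, for all $k\in\Z$,
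\begin{align}
a^\ell(1-bu_k)&\leq T_1<a^{\ell-1}(1-bu_k),\tag{A}\\
a^m(1-ca^\ell u_k)&\leq T_2<a^{m-1}(1-ca^\ell u_k),\tag{B}\\
1-ba^{N-1}(1+u_k)&<T_1\leq 1-ba^N(1+u_k),\tag{C}\\
1-cu_k/a&<T_2\leq 1-cu_k.\tag{D}
\end{align}
\label{CROSS}
\end{Lem}
{\em Proof:} With the symbols prescribed, two solutions of (\ref{DYN}) differ by a constant vector times $a^t$. So there is exactly one bounded solution on $\Z$, namely
\begin{equation}
1-x_i^t=(1-a)\sum_{s<t\,:\ \theta_{3-i}^s=0}a^{t-1-s},\qquad i=1,2 .
\label{SOL}
\end{equation}
The orbit exists iff each of these points lies in the prescribed atom.

\noindent
Since $0<x_i^t<1$, the coordinate $x_1$ decreases along a block $(10)^\ell(00)^m$. It is required to be $>T_1$ in the first part of the block and $\leq T_1$ in the second. It is therefore enough to test the last 10 and the first 00. In the same way, $x_2$ decreases along $(00)^m(01)^n$, $x_1$ increases along $(01)^n(11)^{r_k}$ and $x_2$ increases along $(11)^{r_{k-1}}(10)^\ell$. These four blocks account for all eight inequalities defining the atoms. Hence the orbit exists iff, for all $k$,
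\begin{equation}
\begin{array}{ll}
x_1^{t_k+\ell}\leq T_1<x_1^{t_k+\ell-1},\quad&
x_2^{t_k+\ell+m}\leq T_2<x_2^{t_k+\ell+m-1},\\[3pt]
x_1^{t_k+N-1}<T_1\leq x_1^{t_k+N},\quad&
x_2^{t_k-1}<T_2\leq x_2^{t_k}.
\end{array}
\label{TEST}
\end{equation}
Note that these inequalities force $T_1,T_2\in(0,1)$.

\noindent
In the $j$th winding, $\theta_2^s=0$ for $t_j\leq s<t_j+\ell+m$, and $\theta_1^s=0$ for $t_j+\ell\leq s<t_j+N$. Once it is over, the first of these runs contributes $ba^{t-t_j}$ to $1-x_1^t$ in (\ref{SOL}). Likewise the second contributes $ca^{t-t_j}$ to $1-x_2^t$. Summing over the windings, we get
\[
\begin{array}{ll}
1-x_1^{t_k}=bu_k,&\\[3pt]
1-x_1^{t_k+s}=ba^s(1+u_k)&\text{for}\ s=N-1,\ N,\\[3pt]
1-x_2^{t_k+s}=ca^su_k&\text{for}\ s=-1,\ 0,\ \ell .
\end{array}
\]
Finally, $x_1$ is multiplied by $a$ at each step in 10, and so is $x_2$ at each step in 00. With these values, (\ref{TEST}) is (A)--(D). \hfill $\Box$

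\subsection{The range of $u_k$}
Recall that $L=N+\rho$, and put
\[
U(\rho)=\sum_{j\geq 1}a^{\lfloor jL\rfloor},\qquad V(\rho)=\sum_{j\geq 1}a^{\lceil jL\rceil-1}.
\]
The $j$th terms of these series and of $u_k$ are at most $a^j$, so limits can be taken term by term. We see that $U$ is strictly decreasing and right continuous, that it tends to 0 at infinity, and that $V$ is its left limit. In particular
\begin{equation}
U(\rho')\leq V(\rho')<U(\rho)\leq V(\rho)\quad\text{for}\ \rho<\rho' .
\label{ORDER}
\end{equation}
Moreover $U(\rho)=V(\rho)$ iff no $jL$ is an integer, that is, iff $\rho$ is irrational. We omit the argument $\rho$ when it is clear.

\begin{Lem}
We have $\inf_k u_k=aV$ and $\sup_k u_k=U$. If $\rho$ is rational, both bounds are attained. If $\rho$ is irrational, then $u_k>aV$ for all $k$, and $u_k<U$ unless $e_k=0$.
\label{RANGE}
\end{Lem}
{\em Proof:} Since $t_{k-j}=\lceil t_k-e_k-jL\rceil$, the $j$th exponent in $u_k$ is $\lfloor jL+e_k\rfloor$. This is $jL$ rounded either down or up, so $aV\leq u_k\leq U$. Note also that $e_{k+1}=e_k-L$ mod 1.

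\noindent
If $L$ is rational with reduced denominator $q$, then $e_k$ visits $[0,\frac1q)$, where all exponents are rounded down, and $[1-\frac1q,1)$, where all are rounded up.

\noindent
If $L$ is irrational, then $e_k$ accumulates at 0 and at 1, so $u_k$ comes arbitrarily close to $U$ and to $aV$. The fractional parts of the $jL$ are dense in $(0,1)$. Hence for each $k$ some exponent is rounded down, and if $e_k>0$ some exponent is rounded up. \hfill $\Box$

\section{Analysis of the families}\label{FAMIL}
Let $I_1(\rho)$ be the set of $T_1$ satisfying (A) and (C) for all $k$, and let $I_2(\rho)$ be the set of $T_2$ satisfying (B) and (D) for all $k$. These are intervals, possibly empty, and by Lemma \ref{CROSS} the existence domain is $I_1(\rho)\times I_2(\rho)$. All eight bounds in (A)--(D) decrease with $u_k$. By Lemma \ref{RANGE}, the end points are therefore found by replacing $u_k$ with $aV$ in the lower bounds and with $U$ in the upper bounds.

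\subsection{Dependence of the rectangles on $\rho$}
According to this rule, $I_1(\rho)$ extends from $\lambda(V)$ to $\mu(U)$, where
\begin{align*}
\lambda(w)&=\max\{a^\ell(1-abw),\ 1-ba^{N-1}(1+aw)\},\\
\mu(w)&=\min\{a^{\ell-1}(1-bw),\ 1-ba^N(1+w)\}.
\end{align*}
Both functions are continuous and strictly decreasing.

\begin{Pro}
Let $m=1$ and $\rho_0\geq 1$. Assume that
\begin{equation}
\lambda(w)<\mu(w)\quad\text{and}\quad a(1-ca^{\ell+1}w)<1-cw\qquad\text{for all}\ w\in(0,U(\rho_0)].
\label{HYP}
\end{equation}
Then all the conclusions of Theorem \ref{SIMPLE} hold on $[\rho_0,\infty)$.
\label{STAIR}
\end{Pro}
{\em Proof:} Let $\rho\geq\rho_0$. The interval $I_1(\rho)$ is non-empty because $\lambda(V)\leq\lambda(U)<\mu(U)$.

\noindent
As $m=1$, the upper bound in (B) follows from the one in (D). So $I_2(\rho)$ extends from
\[
\max\{1-cV,\ a(1-ca^{\ell+1}V)\}\quad\text{to}\quad 1-cU .
\]
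If $\rho>\rho_0$ or if $\rho$ is irrational, then $V\leq U(\rho_0)$. By (\ref{HYP}) the first term of the maximum is then strictly the larger, and only (D) matters. Lemma \ref{RANGE} gives
\begin{equation}
I_2(\rho)=\left\{\begin{array}{cl}
(1-cV,\,1-cU]&\text{if $\rho$ is rational,}\\
\{1-cU\}&\text{if $\rho$ is irrational.}
\end{array}\right.
\label{ITWO}
\end{equation}
In the remaining case $\rho=\rho_0$ is rational. Then $V>U$, and (\ref{HYP}) with $w=U$ shows that both terms of the maximum are below $1-cU$. So $I_2(\rho_0)$ has positive length and contains its right end point $1-cU$.

\noindent
{\em Property (i).} Each of the four end points is a strictly decreasing function of $U$ or of $V$, and these decrease strictly to 0. The rest is contained in the description of $I_2$ just given.

\noindent
{\em Property (ii).} Let $\rho'\geq\rho_0$ tend to $\rho$ from the right (resp.\ from the left). Then $w'=U(\rho')$ tends to $w=U(\rho)$ (resp.\ $w=V(\rho)$), and $0<w\leq U(\rho_0)$. The open interval $(\lambda(w),\mu(w))$ is non-empty by (\ref{HYP}) and lies in $I_1(\rho)$. By continuity it eventually meets $(\lambda(w'),\mu(w'))$, which lies in $I_1(\rho')$.

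\noindent
{\em Property (iii).} The intervals $I_2(\rho)$ are ordered by (\ref{ORDER}). The disjoint intervals $[U(\rho),V(\rho)]$, $\rho>\rho_0$, fill $(0,U(\rho_0))$: a point $w$ belongs to the one indexed by the least $\rho$ such that $U(\rho)\leq w$. By (\ref{ITWO}), the union of the $I_2(\rho)$ is thus the interval $I_2(\rho_0)\cup(1-cU(\rho_0),1)$ without the countable set
\[
E=\{1-cV(\rho)\ :\ \rho>\rho_0\ \text{rational}\}.
\]
Every point of $E$ is an end point of an open interval disjoint from $E$, so $E$ is nowhere dense.

\noindent
Let $T_2=1-cV(\rho)\in E$ and $T_1\in I_1(\rho)$. Then (A), (B) and (C) hold, whereas (D) is replaced by $1-cu_k/a\leq T_2<1-cu_k$, with equality for some $k$. So the periodic sequence (\ref{SOL}) is not an orbit, but becomes one when the half-line $\{x_1\geq T_1,\ x_2=T_2\}$ is transferred to the atom 11. \hfill $\Box$

\subsection{Proofs of the theorems}
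Let $m=1$, so that $f=f(a)=a^\ell+ba^N$. The inequality $\lambda(w)<\mu(w)$ compares two terms with two others. The comparison between the two second terms always holds, because it reduces to $a^N<a^{N-1}$. The other three, followed by the second inequality of (\ref{HYP}), read
\begin{align}
b(1+a)w&<1,\label{H1}\\
f-1&<b(a^{\ell+1}-a^N)w,\label{H2}\\
b(a^{\ell-1}-a^N)w&<f/a-1,\label{H3}\\
c(1+a+\cdots+a^{\ell+1})w&<1.\label{H4}
\end{align}

\noindent
{\em Proof of Theorem \ref{SIMPLE}:} Here $N=n+2$, $b=a^{-2}(1-a^2)$, $c=a^{-n-2}(1-a^{n+1})$ and $a+a^2+a^3\leq 1$. Let $0<w\leq U(1)=a^{n+3}/(1-a^{n+3})$. Then $(1-a^j)w<a^{n+3}$ for $1\leq j\leq n+2$, and therefore
\begin{align*}
b(1+a)w&<a^{n+1}(1+a)<1,\\
f-1&=(1-a)(a^n+a^{n+1}-1)<0,\\
b(1-a^{n+2})w&<ba^{n+1}=f/a-1,\\
c(1+a+a^2)w&<a+a^2+a^3\leq 1 .
\end{align*}
So (\ref{H1})--(\ref{H4}) hold and Proposition \ref{STAIR} applies with $\rho_0=1$. \hfill $\Box$
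\bigskip

\noindent
{\em Proof of Theorem \ref{GENERAL}:}
1) Comparing the lower bound in (D) with the upper bound in (B) gives $1-a^{m-1}\leq(1-a^{\ell+m})cu_k/a$. Let $r=\lfloor\rho\rfloor$. We have $c=a^{-N}(1-a^{m+n})$ and $u_k\leq U(r)=a^{N+r}/(1-a^{N+r})$. As $m\geq 2$, it follows that
\[
1-a\leq(1-a^{\ell+m})(1-a^{m+n})\frac{a^{r-1}}{1-a^{N+r}}<(\ell+m)(m+n)\frac{1-a}{r},
\]
where we used $1-a^j\leq j(1-a)$ and $1-a^{N+r}>1-a^r\geq ra^{r-1}(1-a)$. Hence $\rho<r+1\leq(\ell+m)(m+n)$.

\noindent
2) If $a<f\leq 1$, then (\ref{H2}) holds for all $w>0$, and (\ref{H1}), (\ref{H3}), (\ref{H4}) hold for all small $w>0$. Since $U$ tends to 0, Proposition \ref{STAIR} applies when $\rho_0$ is large.

\noindent
To describe this set of rates, rewrite $f\leq 1$ and $f>a$ respectively as
\[
(a^{-n}-1)\sum_{j=1}^{\ell}a^{-j}\geq 1\qquad\text{and}\qquad(a^{1-n}-1)\sum_{j=1}^{\ell-1}a^{-j}<1+a .
\]
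Both left hand sides decrease strictly from $\infty$ to 0 on $(0,1)$, except that the second one vanishes identically if $\ell=1$ or $n=1$. The two conditions thus amount to $a\leq\overline{a}$ and $a>\underline{a}$, with $\overline{a}$ and $\underline{a}$ as in the statement. Finally $f(\overline{a})=1>\overline{a}$, so $\overline{a}>\underline{a}$.

\noindent
3) If the orbit exists, the lower bound in each of (A) and (C) is at most the upper bound in the other. This reads
\[
f-1\leq b(a^\ell-a^N)u_k\leq f-a .
\]
The middle term is positive, so $f>a$, that is $a>\underline{a}$. It is also at most $bU(\rho)$, which tends to 0. Hence $\rho$ is bounded when $f>1$, that is when $a>\overline{a}$. \hfill $\Box$

\subsection{The Heaviside convention}\label{HEAVI}
Suppose that the symbols are instead defined by $\theta_1=1$ iff $x_1\geq T_1$, and $\theta_2=1$ iff $x_2\leq T_2$. The only effect on Lemma \ref{CROSS} is to exchange $<$ and $\leq$ in (A) and in (D), so the formulas for the end points are unchanged.

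\noindent
Choose the phase $\beta=\frac12$. For irrational $\rho$ no $e_k$ vanishes, so neither bound in Lemma \ref{RANGE} is attained and again $I_2(\rho)=\{1-cU\}$. For rational $\rho$, the interval in (\ref{ITWO}) becomes $[1-cV,1-cU)$, and $I_2(\rho_0)$ likewise loses its right end point when $\rho_0$ is rational. The removed set $E$ now consists of the points $1-cU(\rho)$ with $\rho\geq\rho_0$ rational. At these points the ghost orbit is obtained by transferring the same half-line to the atom 10. The rest of the proof is identical, and both theorems hold as stated.

\section{Concluding remarks}\label{CONCL}
The constant $a_c$ comes from the crossing (B) and cannot be improved. Indeed, for $\ell=m=1$ and irrational $\rho$, the inequalities (B) and (D) require $c(1+a+a^2)U\leq 1$, and $cU$ tends to $a$ when $\rho\to 1$ and then $n\to\infty$.

\noindent
The numbers $u_k$ also explain why a planar system displays a one-dimensional staircase. They satisfy $u_{k+1}=a^{N+r_k}(1+u_k)$, and (D) confines them to $(aw,w]$ with $w=(1-T_2)/c$. They thus follow a piecewise affine contraction of an interval with at most two slopes, of the type studied in \cite{LN21}.

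\noindent
Lemmas \ref{CROSS} and \ref{RANGE} hold for every $m$, so they also give the existence domains of the bounded families with $m\geq 2$. On the other hand, the reduction to a single number $u_k$ uses the fact that three of the four sojourn times are constant. It does not cover the non-regular orbits reported in \cite{CFLM}.

\begin{thebibliography}{9}

\bibitem{C99} R.\ Coutinho, {\em Din\^amica simb\'olica linear}, PhD thesis, Technical University of Lisbon (1999).

\bibitem{CFLM} R.\ Coutinho, B.\ Fernandez, R.\ Lima and A.\ Meyroneinc, {\em Discrete time piecewise affine models of genetic regulatory networks}, J.\ Math.\ Biol.\ {\bf 52} (2006) 524--570; arXiv:math/0505044.

\bibitem{FG06} E.\ Farcot and J.-L.\ Gouz\'e, {\em Periodic solutions of piecewise affine gene network models: the case of a negative feedback loop}, arXiv:q-bio/0611028 (2006).

\bibitem{GP78} L.\ Glass and J.S.\ Pasternack, {\em Stable oscillations in mathematical models of biological control systems}, J.\ Math.\ Biol.\ {\bf 6} (1978) 207--223.

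\bibitem{H82} M.\ Hata, {\em Dynamics of Caianiello's equation}, J.\ Math.\ Kyoto Univ.\ {\bf 22} (1982) 155--173.

\bibitem{LN18} M.\ Laurent and A.\ Nogueira, {\em Rotation number of interval contracted rotations}, arXiv:1704.05130 (2017).

\bibitem{LN21} M.\ Laurent and A.\ Nogueira, {\em Dynamics of 2-interval piecewise affine maps and Hecke-Mahler series}, arXiv:1907.08655 (2019).

\bibitem{LU06} R.\ Lima and E.\ Ugalde, {\em Dynamical complexity of discrete time regulatory networks}, Nonlinearity {\bf 19} (2006) 237--259; arXiv:math/0509141.

\bibitem{NS72} J.\ Nagumo and S.\ Sato, {\em On a response characteristic of a mathematical neuron model}, Kybernetik {\bf 10} (1972) 155--164.

\end{thebibliography}

\end{document}
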